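\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mtw}{\mu\textnormal{-}\mathrm{tw}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\PP}{\textup{\textsf{P}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Computing Independent Sets in Hypergraphs\\ with Small Minor-Matching Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minor-matching hypertree width of a hypergraph measures a tree decomposition by the largest matching minor whose edges all meet one bag.
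Yolov [SODA 2018] showed that maximum weight independent set, $q$-coloring, and homomorphism problems can be solved in polynomial time on hypergraphs of bounded rank, provided that a decomposition of bounded width is part of the input.
For graphs such a decomposition can be computed. For hypergraphs of rank three or more, it was not known whether it can be computed, or whether the problems remain tractable without it.

We answer both questions.
First, we show that the decomposition is not needed: for all fixed $r$ and $k$, these problems can be solved in polynomial time on hypergraphs of rank at most $r$ and minor-matching hypertree width at most $k$, given only the hypergraph.

Second, we show that the decomposition cannot be found, even approximately, unless $\PP=\NP$.
For every constant $K$, it is \NP-hard to distinguish hypergraphs of rank three and width one from those of width larger than $K$.
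\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition is efficient when the relevant solutions intersect each bag in few ways.
For many problems on independent sets, only the \emph{maximal} independent sets are relevant, and these can have few traces even on a large bag.
In a graph, the obstruction to having few traces on a set $S$ is a large induced matching whose edges all meet $S$.
In a hypergraph of bounded rank, the obstruction is a large matching \emph{minor}, obtained by deleting and contracting vertices.

This led Yolov~\cite{Yolov18} to define the \emph{minor-matching hypertree width} $\mtw(H)$ of a hypergraph $H$.
It is the least $k$ such that $H$ has a tree decomposition in which no bag meets all edges of a matching minor with $k+1$ edges.
Given such a decomposition, and for bounded $k$ and bounded rank, he solved \textsc{Maximum Weight Independent Set}, \textsc{$q$-Coloring}, and \textsc{Homomorphism} of uniform hypergraphs in polynomial time.

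Yolov stressed that a width measure has limited use if its algorithms need a decomposition that nobody can find.
He gave an algorithm that approximates the decomposition when $H$ is a graph.
Dallard, Fomin, Golovach, Korhonen, and Milani\v{c}~\cite{DFGKM} improved it to an $8$-approximation running in time $2^{\OO(k^2)}n^{\OO(k)}$, and noted that no such algorithm is known for hypergraphs.
Thus, from rank three on, it remained open whether bounded width by itself makes any of these problems tractable.

\paragraph{Our results.}
We treat the three problems together.
In \textsc{Independent $q$-Labeling}, we are given a hypergraph $H$ and an integer $\omega(v,\sigma)$ for each vertex $v$ and each $\sigma\subseteq[q]$.
The task is to choose sets $\sigma(v)\subseteq[q]$ that maximize $\sum_v\omega(v,\sigma(v))$, subject to $\{v:c\in\sigma(v)\}$ being independent for every $c\in[q]$.

\begin{theorem}\label{thm:alg}
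For all fixed $q$, $r$, and $k$, there is a deterministic polynomial-time algorithm that solves \textsc{Independent $q$-Labeling} on hypergraphs $H$ of rank at most $r$ with $\mtw(H)\le k$.
The algorithm does not need a tree decomposition in the input.
\end{theorem}

The case $q=1$ is \textsc{Maximum Weight Independent Set} or, by complementation, \textsc{Minimum Weight Hitting Set}.
Rewarding only singletons $\sigma$ gives \textsc{$q$-Coloring}, also with lists and costs.
For $r$-uniform hypergraphs $H$ and $F$, a map $V(H)\to V(F)$ is a homomorphism if and only if the preimages of the maximal independent sets $I_1,\dots,I_q$ of $F$ are independent~\cite{Yolov18}.
So rewarding only the sets $\{c:x\in I_c\}$, for $x\in V(F)$, gives \textsc{Homomorphism} to a fixed $F$.

Our second result shows that Theorem~\ref{thm:alg} cannot be obtained in the way it was obtained for graphs.

\begin{theorem}\label{thm:hard}
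For every integer $K\ge2$, it is \NP-hard to distinguish between the following cases for an $n$-vertex hypergraph $H$ of rank three:
\begin{enumerate}
\item[(i)] $\mtw(H)\le1$;
\item[(ii)] $\mtw(H)>K$, and every tree decomposition of $H$ has a bag on which the maximal independent sets have more than $n^{K/2}$ traces.
\end{enumerate}
Moreover, assuming the Exponential Time Hypothesis, there is $c>0$ such that no polynomial-time algorithm distinguishes case (i) from $\mtw(H)>c\log n/(\log\log n)^2$.
\end{theorem}

For fixed $K$, one can check in polynomial time whether a given decomposition has width at most $K$ (Observation~\ref{obs:matching}).
Hence, unless $\PP=\NP$, there is no function $g$ for which decompositions of width $g(k)$ can be found in polynomial time for each fixed $k$.
Case (ii) also rules out the weaker goal of finding some decomposition with polynomially many traces on each bag.
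By the results for graphs, rank three is the smallest rank for which this can hold.

\paragraph{Previous work.}
On graphs, Yolov's parameter is now called \emph{induced matching treewidth}; see Lima et al.~\cite{Lima} for algorithms and Nikabadi and Rz\k{a}\.{z}ewski~\cite{NR} for a recent generalization.
The connection between induced matchings and the number of maximal independent sets goes back to Farber~\cite{Farber} and Alekseev~\cite{Alekseev}, and was extended to hypergraphs by Yolov~\cite{YolovBlocker,Yolov18}.
We use his bound on the number of traces as a black box, and Lemma~\ref{lem:pins} adapts his semi-matching argument.

Algorithms that rely on a decomposition without computing it are known in other settings.
Chen and Dalmau~\cite{CD} gave one for constraint satisfaction on instances of bounded generalized hypertree width.
Bergougnoux, Korhonen, and Razgon~\cite{BKR} gave a quasi-polynomial one for independent sets in graphs of bounded sim-width.

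Our algorithm is a form of iterative compression~\cite{RSV}, which is used in~\cite{DFGKM} to compress decompositions. We compress lists of solutions instead.
The size of a compressed list is bounded by the classical rank argument for sets with few distances~\cite{Koornwinder}.
Recombining two solutions along the components of their difference is known in heuristic optimization as partition crossover~\cite{TWC}.
Our hardness proof encodes \textsc{Label Cover} as a selection problem in the manner of Kasperski, Kurpisz, and Zieli\'nski~\cite{KKZ}.
Its intermediate problem is a gap version of triangulating colored graphs~\cite{BFW}, with overlapping color classes.

Section~\ref{sec:overview} sketches both proofs and Section~\ref{sec:prelim} gives the definitions.
We prove Theorem~\ref{thm:alg} in Section~\ref{sec:alg} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.
Section~\ref{sec:concl} discusses what remains open.

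\section{Overview}\label{sec:overview}

\subsection{Outline of the algorithm}

Consider \textsc{Maximum Weight Independent Set}, and fix a decomposition of width $k$ that the algorithm does not see.
Call a maximal independent set \emph{$c$-optimal} if it is the heaviest independent set with its own trace on some $c$ bags.
We compute a list of polynomial size that contains all $3$-optimal sets.
To do so, we insert the edges one at a time, in an order that keeps the width bounded.
Up to one vertex, a set that is $3$-optimal after an insertion was $4$-optimal before it.
So we need two operations: passing from a list of the $3$-optimal sets to a list of the $4$-optimal sets, and shrinking a list without losing any $3$-optimal set.

To shrink a list, we compare its members in pairs.
The symmetric difference of two independent sets splits into pieces that can be exchanged separately.
For maximal sets, at most $k$ pieces meet any one bag, so a $3$-optimal set is improved by at most $3k$ pieces.
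We discard every set that fails this test.
Any two survivors differ in at most $6k$ pieces, so the part of the hidden tree on which they differ is a forest with at most $6k$ components.
The number of components of a forest is its number of nodes minus its number of edges.
This turns the number of components into a matrix of low rank, which forces the number of survivors to be polynomial.

For the other operation, let $J$ be $4$-optimal, and take a bag $S$ that splits its four bags evenly.
Each half of $J$ extends to a $3$-optimal set, and we would like to recombine these two sets piece by piece.
The difficulty is that they may contain extra vertices of $S$, through which a piece can reach both sides, and we do not know $S$.
We show that all extra vertices can be expelled by forcing in a bounded number of small sets and intersecting the outcomes.
Forcing a small set into an independent set is a problem on a hypergraph of smaller rank, which we solve recursively.

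\subsection{Outline of the hardness proof}

In a graph, induced matchings that lie on opposite sides of a separator combine into one induced matching.
Matching minors need not combine, because they may require contracting incompatible vertices.
Using this, a hypergraph of rank three can express the measure $\max_U|B\cap U|$ of a bag $B$, where $U$ ranges over any explicit family of \emph{classes}.

We take $K+1$ terminals that form a class, and join each two of them by many paths.
A decomposition either puts all terminals in one bag or separates two of them.
Separating two terminals amounts to choosing a vertex on each path between them, and these choices encode a labeling of a \textsc{Label Cover} instance.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$ and $X+x=X\cup\{x\}$.
Edges of hypergraphs are nonempty, and the \emph{rank} is the maximum size of an edge.
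A vertex set is \emph{independent} if it contains no edge, and \emph{dependent} otherwise.
The \emph{trace} of $J$ on $S$ is $J\cap S$, and two sets \emph{agree} on $S$ if their traces on $S$ are equal.
A \emph{clutter} is a hypergraph in which no edge contains another.
Discarding the non-minimal edges of a hypergraph gives a clutter with the same independent sets.

Let $H$ be a clutter, let $X\subseteq V(H)$, and let $C\subseteq X$ be independent.
The \emph{minor} $H[X]/C$ is the clutter on $X\setminus C$ whose edges are the minimal sets among $e\setminus C$, for edges $e\subseteq X$ of $H$.
A set $Y\subseteq X\setminus C$ is independent in this minor if and only if $Y\cup C$ is independent in $H$.
A minor of a minor is a minor.
For $S\subseteq V(H)$, let $\mu_H(S)$ be the largest $m$ such that some minor of $H$ consists of $m$ disjoint edges of size two, each meeting $S$.
For a general hypergraph, $\mu_H$ is defined through the clutter of its minimal edges.

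\begin{observation}\label{obs:matching}
Let $H$ be a clutter. Then $\mu_H(S)\ge m$ if and only if there are edges $e_1,\dots,e_m$ and two-element sets $L_i\subseteq e_i$ meeting $S$ such that $L_i\cap e_j=\emptyset$ for $i\ne j$, and every edge contained in $e_1\cup\dots\cup e_m$ contains some $L_i$.
\end{observation}

\begin{proof}
Given such edges, take $X=\bigcup_i e_i$ and $C=X\setminus\bigcup_iL_i$.
Conversely, if $H[X]/C$ has edges $L_1,\dots,L_m$, choose edges $e_i\subseteq X$ with $e_i\setminus C=L_i$.
\end{proof}

We call such a family $(e_i,L_i)_{i\in[m]}$ an \emph{$S$-matching} of size $m$.
Every subfamily of an $S$-matching is an $S$-matching.

A \emph{tree decomposition} of $H$ is a tree $T$ with \emph{bags} $B_t\subseteq V(H)$, $t\in V(T)$, such that each edge lies in a bag and, for each vertex $v$, the nodes $t$ with $v\in B_t$ induce a nonempty subtree $T_v$.
In this paper its \emph{width} is $\max_t\mu_H(B_t)$, and $\mtw(H)$ is the minimum width.
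Restricting the bags to the vertex set of a minor gives a decomposition of the minor of no larger width.
By merging adjacent bags when one contains the other, we can make a decomposition of an $n$-vertex hypergraph have at most $n$ nodes.

\begin{theorem}[Intersecting Minor-Matching Theorem, Yolov~\cite{Yolov18}]\label{thm:traces}
There is a function $f$ such that, for every $n$-vertex hypergraph $H$ of rank at most $r$ and every $S\subseteq V(H)$, the maximal independent sets of $H$ have at most $n^{\mu_H(S)f(r)}$ traces on $S$.
\end{theorem}

\section{A polynomial-time algorithm without a decomposition}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}.
To handle all $q$ labels at once, we allow weights that are additive over groups of vertices.

\begin{definition}
A \emph{weighted clutter} is a clutter $H$ together with a partition of $V(H)$ into \emph{cells} and, for each cell $Y$, a table of integers $w_Y(Y')$, $Y'\subseteq Y$, with $w_Y(\emptyset)=0$.
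The weight of $J\subseteq V(H)$ is $w(J)=\sum_Yw_Y(J\cap Y)$.
We require that distinct sets have distinct weights and that $w$ is strictly increasing under inclusion.
A \emph{decomposition} of a weighted clutter is a tree decomposition whose bags are unions of cells.
\end{definition}

\begin{definition}
Fix a decomposition. A maximal independent set $J$ is \emph{$c$-optimal} if there are at most $c$ bags such that $J$ is the heaviest of all independent sets that agree with $J$ on these bags.
We call these bags the \emph{anchors} of $J$.
\end{definition}

Note that if $\tau$ is an independent subset of a bag, then the heaviest independent superset of $\tau$ is $1$-optimal.
We will prove the following by induction on $r$.

\begin{theorem}\label{thm:list}
For all fixed $r$ and $k$, there is a polynomial-time algorithm that takes a weighted clutter of rank at most $r$ that has a decomposition of width at most $k$, and outputs a list of maximal independent sets.
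For every decomposition of width at most $k$, the list contains all $3$-optimal sets.
\end{theorem}

In Sections~\ref{sec:pieces}--\ref{sec:four}, $H$ is an $n$-vertex weighted clutter of rank at most $r$, and $(T,(B_t))$ is a decomposition of it of width at most $k$.
The decomposition is used only in the analysis.

\subsection{Comparing two independent sets}\label{sec:pieces}

Let $P$ and $Q$ be independent sets, and let $M=H[P\cup Q]/(P\cap Q)$.
The vertex set of $M$ is $P\sd Q$, and every edge of $M$ meets both $P\setminus Q$ and $Q\setminus P$.
A vertex of $M$ is \emph{tied} if it lies in an edge of $M$.
Join two vertices of $M$ if they lie in a common edge of $M$ or in a common cell.
The vertex sets of the components of this graph are the \emph{pieces} of $P$ and $Q$.

\begin{lemma}\label{lem:pieces}
The following hold.
\begin{enumerate}
\item[(a)] For every piece $C$, the set $P\sd C$ is independent.
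\item[(b)] For every piece $C$, we have $w(P\sd C)-w(P)=w(Q)-w(Q\sd C)\ne0$.
\item[(c)] If $x\in Q\setminus P$ and $P+x$ is dependent, then $x$ is tied. In particular, if $P$ and $Q$ are maximal, then all vertices of $P\sd Q$ are tied.
\item[(d)] For every bag $B$, at most $k$ pieces contain a tied vertex of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each edge of $M$ lies in one piece, and on that piece $P\sd C$ agrees with $P$ or with $Q$. So $P\sd C$ contains no edge of $M$.

(b) On each cell that meets $C$, the set $P\sd C$ agrees with $Q$ and $Q\sd C$ agrees with $P$. The other cells do not change.

(c) There is an edge of $M$ inside $(P\setminus Q)+x$. It meets $Q\setminus P$, so it contains $x$.

(d) Suppose that $k+1$ distinct pieces each contain an edge of $M$ meeting $B$, and choose one such edge in each.
Since $M$ is a clutter and each of its edges lies in one piece, the union of the chosen edges contains no other edge of $M$.
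Each chosen edge has at least two vertices.
By Observation~\ref{obs:matching}, $\mu_H(B)\ge\mu_M(B\cap V(M))\ge k+1$, a contradiction.
\end{proof}

We say that a piece $C$ \emph{improves} $P$ if $w(P\sd C)>w(P)$.
By (b), each piece improves exactly one of $P$ and $Q$.

\subsection{Compressing a list}

\begin{lemma}\label{lem:rank}
Let $\mathcal F$ be a family of maximal independent sets, any two of which have at most $d$ pieces.
Then $|\mathcal F|\le(2nN)^d$, where $N=n^{kf(r)}$.
\end{lemma}

\begin{proof}
We may assume that $T$ has at most $n$ nodes.
For $P,Q\in\mathcal F$, let $\chi(P,Q)$ be the number of components of the forest $\bigcup_{v\in P\sd Q}T_v$.
Two vertices in a common edge or a common cell share a bag, so the subtrees of the vertices of one piece have a connected union.
Hence $1\le\chi(P,Q)\le d$ for $P\ne Q$, while $\chi(P,P)=0$.

For $S\subseteq V(H)$, let $E_S$ be the $\mathcal F\times\mathcal F$ matrix with entry $1$ if $P$ and $Q$ agree on $S$, and $0$ otherwise.
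Its rank over the reals is the number of traces of $\mathcal F$ on $S$.
If $S$ is contained in a bag, this is at most $N$ by Theorem~\ref{thm:traces}.
A node $t$ belongs to the forest exactly when $E_{B_t}(P,Q)=0$, and an edge $tt'$ belongs to it exactly when $E_{B_t\cap B_{t'}}(P,Q)=0$.
Subtracting the number of edges from the number of nodes gives
\[
\chi(P,Q)=1-\sum_{t\in V(T)}E_{B_t}(P,Q)+\sum_{tt'\in E(T)}E_{B_t\cap B_{t'}}(P,Q).
\]
So for each $i$, the matrix with entries $i-\chi(P,Q)$ has rank at most $1+(2n-1)N\le2nN$.
The entrywise product of these matrices over $i=1,\dots,d$ therefore has rank at most $(2nN)^d$.
This product is $d!$ times the identity matrix of order $|\mathcal F|$.
\end{proof}

\begin{lemma}[Compression]\label{lem:compress}
Given $H$ and a list $\LL$ of maximal independent sets, we can compute in polynomial time a sublist of size at most $(2nN)^{6k}$ that contains every $3$-optimal member of $\LL$.
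\end{lemma}

\begin{proof}
Remove duplicates.
Keep $P\in\LL$ if and only if, for every $Q\in\LL$, at most $3k$ pieces of $P$ and $Q$ improve $P$.
Any two sets that we keep have at most $6k$ pieces, so Lemma~\ref{lem:rank} gives the size bound.
If $P$ is $3$-optimal, then by Lemma~\ref{lem:pieces}(a) every piece that improves $P$ meets an anchor of $P$.
By parts (c) and (d) there are at most $3k$ such pieces, so $P$ is kept.
\end{proof}

\subsection{From three bags to four bags}\label{sec:four}

The next lemma provides the small sets that expel unwanted vertices from a bag.
These sets may contain vertices outside the solution $J$. Put $\ell=r2^rk$.

\begin{lemma}\label{lem:pins}
Let $S$ be a bag, $J$ a maximal independent set, $\Pi\subseteq J$, and $X\subseteq S\setminus J$.
There is a nonempty family $\mathcal R$ of at most $2^\ell$ subsets of $X\cup(J\setminus\Pi)$, each of size at most $r\ell$, such that
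\begin{enumerate}
\item[(i)] $\Pi\cup R$ is independent for every $R\in\mathcal R$, and
\item[(ii)] for every $x\in X$ there is $R\in\mathcal R$ such that $(\Pi\cup R)+x$ is dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct edges $e_1,e_2,\dots$ and pairs $L_i=\{x_i,y_i\}\subseteq e_i$ with $x_i\in X$ and $y_i\in J\setminus\Pi$.
After $j$ steps, let $U_j=e_1\cup\dots\cup e_j$, and call an edge \emph{free} if it contains none of $L_1,\dots,L_j$.
We maintain a set $F$ with $\Pi\cup U_j\subseteq F\subseteq J\cup\{x_1,\dots,x_j\}$ such that
\begin{enumerate}
\item[(1)] $F$ contains no free edge, and
\item[(2)] $F+x$ contains a free edge for every $x\in X\setminus\{x_1,\dots,x_j\}$.
\end{enumerate}
For $j=0$, the set $F=J$ has these properties.

In each step, first replace $F$ by a minimal subset that contains $\Pi\cup U_j$ and satisfies (2).
If now $F=\Pi\cup U_j$, stop.
Otherwise, take $y\in F\setminus(\Pi\cup U_j)$, and note that $y\in J\setminus\Pi$.
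By minimality, there is $x\in X\setminus\{x_1,\dots,x_j\}$ such that every free edge in $F+x$ contains $y$.
By (1), every such edge also contains $x$.
Let $e_{j+1}$ be one of these edges, let $x_{j+1}=x$ and $y_{j+1}=y$, and add $x$ to $F$.
Then (1) still holds.
So does (2), because the edges that witnessed it for the other vertices of $X$ do not contain $x$, and hence remain free.
By construction, $L_{j+1}$ is disjoint from $U_j$, and $e_{j+1}$ contains none of $L_1,\dots,L_j$.

Suppose that the process stops after $m$ steps. We claim that $m\le\ell$.
The pairs are disjoint. Each $e_i$ is disjoint from all later pairs, and meets at most $r-2$ earlier pairs, each in one vertex.
Choose $z_h\in L_h$ uniformly and independently for all $h\in[m]$.
The edge $e_i$ avoids all $z_h$ with $h\ne i$ with probability at least $2^{-r}$.
Fix a choice for which at least $m/2^r$ indices $i$ have this property.
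Color these indices greedily in increasing order with $r$ colors, so that $h<i$ get different colors whenever $e_i$ meets $L_h$.
Let $I$ be a largest color class, so $|I|\ge m/(r2^r)$.
For distinct $h,i\in I$ we have $L_h\cap e_i=\emptyset$.
By (1), every edge inside $\bigcup_{i\in I}e_i$ contains some $L_h$, and $h\in I$ because otherwise $z_h$ is not in this union.
Thus $(e_i,L_i)_{i\in I}$ is an $S$-matching. Hence $|I|\le k$ and $m\le\ell$.

Let $\mathcal R$ consist of the $2^m$ sets obtained from $U_m\setminus\Pi$ by removing one vertex of each pair.
As the pairs are disjoint from $\Pi$ and $F=\Pi\cup U_m$, property (1) gives (i).
For (ii), first let $x\in X\setminus\{x_1,\dots,x_m\}$.
The free edge given by (2) misses a vertex of each pair, so it lies in $(\Pi\cup R)+x$ for some $R\in\mathcal R$.
For $x=x_i$, the edge $e_i$ misses a vertex of each pair other than $L_i$.
Removing these vertices and $x_i$ gives a set $R\in\mathcal R$ with $e_i\subseteq(\Pi\cup R)+x_i$.
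\end{proof}

\begin{lemma}\label{lem:four}
Let $r\ge2$, and assume that Theorem~\ref{thm:list} holds for rank $r-1$.
Given $H$ and a list $\LL$ of independent sets that contains all $3$-optimal sets, we can compute in polynomial time a list that contains all $4$-optimal sets.
\end{lemma}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item For each $P\in\LL$ and each independent set $R$ with $|R|\le r\ell$, consider the minor $H[P\cup R]/R$.
Every edge inside $P\cup R$ meets $R$, so this minor has rank at most $r-1$.
Give it singleton cells whose weights are distinct powers of two, and apply Theorem~\ref{thm:list} to it.
Let $\mathcal Y$ be the union of the returned lists.
\item Let $\mathcal Z$ be the family of all intersections of between $1$ and $2^\ell$ members of $\mathcal Y$. These sets are independent in $H$.
\item For all $Z_1,Z_2\in\mathcal Z$, let $Z$ be the symmetric difference of $Z_1$ with the union of those pieces of $Z_1$ and $Z_2$ that improve $Z_1$.
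Output $Z\sd D$ for every union $D$ of at most $4k$ pieces of $Z_1$ and $Z_2$.
\end{enumerate}
For fixed $r$ and $k$ this takes time polynomial in the size of $H$ and $\LL$.
Let $J$ be $4$-optimal. We show that $J$ is output.

\medskip\noindent\emph{Splitting the anchors.}
Mark the at most four nodes that hold the anchors of $J$.
There is a node $s$ such that each component of $T-s$ has at most two marked nodes.
The components can then be divided into two groups $T_1$ and $T_2$, possibly empty, each with at most two marked nodes.
Let $S=B_s$, let $V_i$ be the union of $S$ and the bags of $T_i$, and let $A_i=V_i\setminus S$.
Then $A_1$, $S$, and $A_2$ partition $V(H)$ and are unions of cells, and each edge lies in $V_1$ or in $V_2$.
In particular, a set is independent if its traces on $V_1$ and $V_2$ are.
Since $J$ is maximal,
\begin{equation}\label{eq:max}
(J\cap V_i)+x\ \text{ is dependent for every } x\in A_i\setminus J.
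\end{equation}

Let $J_i$ be the heaviest independent superset of $J\cap V_i$.
It is maximal, and it agrees with $J$ on $A_i$ by~\eqref{eq:max}.
We claim that $J_i$ is $3$-optimal, with anchors $S$ and the anchors of $J$ in $T_i$.
Let $P$ be an independent set that agrees with $J_i$ on these bags.

The set $(P\cap A_i)\cup(J\setminus A_i)$ is independent, because its trace on $V_i$ is contained in $P$ and its trace on $V_{3-i}$ is that of $J$.
It agrees with $J$ on all anchors of $J$.
Hence $w(P\cap A_i)\le w(J\cap A_i)=w(J_i\cap A_i)$.

The set $(J_i\cap A_i)\cup(P\setminus A_i)$ is also independent, because it agrees with $J_i$ on $V_i$ and with $P$ on $V_{3-i}$.
It contains $J\cap V_i$.
Hence $w(P\setminus A_i)\le w(J_i\setminus A_i)$.
Adding the two inequalities gives $w(P)\le w(J_i)$, which proves the claim. So $J_1,J_2\in\LL$.

\medskip\noindent\emph{Removing the extra vertices.}
We next find $Z_1\in\mathcal Z$ that agrees with $J$ on $V_1$.
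Apply Lemma~\ref{lem:pins} with $\Pi=J\cap V_1$ and $X=(J_1\cap S)\setminus J$, and let $R\in\mathcal R$.
Then $R$ is independent, $R\cap\Pi=\emptyset$, and $R\setminus J_1\subseteq A_2$.
Every edge inside $J_1\cup R$ contains a vertex of $R\setminus J_1$, and hence avoids $A_1$.
So no edge of the minor $H[J_1\cup R]/R$ meets $A_1$.

The set $J\cap S$ is independent in this minor and lies in one bag of the decomposition that the minor inherits.
Its heaviest independent superset $Y_R$ in the minor is therefore $1$-optimal, and so $Y_R\in\mathcal Y$.
Being maximal in the minor, $Y_R$ contains $J\cap A_1$.
Thus $\Pi\subseteq Y_R\subseteq J_1$, and $Y_R\cup R$ is independent in $H$.
By Lemma~\ref{lem:pins}(ii), each $x\in X$ is missing from some $Y_R$.
Hence $Z_1=\bigcap_{R\in\mathcal R}Y_R$ belongs to $\mathcal Z$ and agrees with $J$ on $V_1$.
Symmetrically, some $Z_2\in\mathcal Z$ agrees with $J$ on $V_2$.

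\medskip\noindent\emph{Recombining.}
The sets $Z_1$ and $Z_2$ agree on $S$, so each of their pieces lies in $A_1$ or in $A_2$.
Outside the pieces, $J$ agrees with the set $Z$ of step 3.
Call a piece \emph{exceptional} if it contains a tied vertex of an anchor of $J$.
By Lemma~\ref{lem:pieces}(d), at most $4k$ pieces are exceptional.
It remains to show that $J$ agrees with $Z$ on every other piece $C$.

Say $C\subseteq A_i$.
As $J$ agrees with $Z_i$ on all cells meeting $C$, it suffices to show that $w(J\sd C)<w(J)$.
The set $J\sd C$ is independent, since it agrees with $Z_i\sd C$ on $V_i$ and with $J$ on $V_{3-i}$.
If $C$ meets no anchor, the inequality follows from the $4$-optimality of $J$.
Otherwise $C$ meets a cell that is contained in an anchor.
Since $C$ is not exceptional, none of its vertices in this cell is tied. So $C$ lies within this cell and has no tied vertex.
By~\eqref{eq:max} and Lemma~\ref{lem:pieces}(c), every vertex of $C\setminus J$ would be tied, so $C\subseteq J$.
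Then $J\sd C$ is a proper subset of $J$ and is lighter.
\end{proof}

\subsection{Inserting the edges}

Removing edges from a clutter can increase its width, so the order of insertion matters.
Identify the vertex set with $[n]$, and order the edges $e$ by increasing value of $\sum_{x\in e}2^x$.

\begin{lemma}\label{lem:prefix}
Let $H$ be a clutter of rank at most $r$, and let $H'$ be the clutter on $V(H)$ formed by an initial segment of its edges.
Then $\mu_{H'}(S)\le r\mu_H(S)$ for all $S\subseteq V(H)$.
\end{lemma}

\begin{proof}
We may assume $H'\ne H$.
Let the first edge not in $H'$ have vertices $a_1>\dots>a_p$, and put $D_i=\{a_1,\dots,a_{i-1}\}\cup\{x:x<a_i\}$ for $i\in[p]$.
An edge of $H$ belongs to $H'$ if and only if it is contained in some $D_i$.
In an $S$-matching of $H'$, the members whose edges lie in a given $D_i$ form an $S$-matching of $H$, because $H$ and $H'$ have the same edges inside $D_i$.
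So the $S$-matching has at most $p\mu_H(S)$ members.
\end{proof}

\begin{lemma}\label{lem:edge}
Let the weighted clutter $H^+$ be obtained from $H^-$ by adding one edge $e$, and use the same decomposition for both.
If $J$ is $3$-optimal in $H^+$, then there is a $4$-optimal set $P\supseteq J$ of $H^-$ with $|P\setminus J|\le1$.
\end{lemma}

\begin{proof}
Let $P\supseteq J$ be a maximal independent set of $H^-$.
If $x\in P\setminus J$, then $J+x$ is dependent in $H^+$ but not in $H^-$, so $e\setminus J=\{x\}$.
Thus $P\setminus J$ is a subset of $e$ of size at most one.

Take the anchors of $J$ together with a bag containing $e$, and let $Q$ be an independent set of $H^-$ that agrees with $P$ on these bags.
Then $Q'=Q\setminus(P\setminus J)$ agrees with $J$ on these bags.
In particular it does not contain $e$, so it is independent in $H^+$, and $w(Q')\le w(J)$.
The cells that meet $e$ lie in the added bag, so $w(Q)-w(Q')=w(P)-w(J)$.
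Hence $w(Q)\le w(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We use induction on $r$, for all $k$ simultaneously.
For $r\le1$ there is only one maximal independent set, and we output it.
Let $r\ge2$, let $H$ have $m$ edges, and let $H_j$ consist of the first $j$ of them.
By Lemma~\ref{lem:prefix}, a decomposition of $H$ of width at most $k$ is a decomposition of each $H_j$ of width at most $rk$.
We apply Lemmas~\ref{lem:compress} and~\ref{lem:four} with $rk$ in place of $k$.

We compute lists $\LL_j$ of maximal independent sets of $H_j$ that contain all $3$-optimal sets of $H_j$, starting with $\LL_0=\{V(H)\}$.
From $\LL_j$, Lemma~\ref{lem:four} gives a list that contains all $4$-optimal sets of $H_j$.
Form all sets obtained from a member of this list by removing at most one vertex, and keep those that are maximal independent sets of $H_{j+1}$.
By Lemma~\ref{lem:edge}, they include all $3$-optimal sets of $H_{j+1}$.
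Let $\LL_{j+1}$ be the result of compressing them with Lemma~\ref{lem:compress}.

The bound on $|\LL_j|$ is a polynomial in $n$ that does not depend on $j$, so the $m$ rounds take polynomial time in total.
We output $\LL_m$.
No step refers to the decomposition, so the conclusion holds for every decomposition of width at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $H$ is a clutter.
Replace $\omega$ by $\omega'(v,\sigma)=\max_{\sigma'\subseteq\sigma}\omega(v,\sigma')$.
Subsets of independent sets are independent, so an optimal labeling for $\omega'$ gives one for $\omega$ when each $\sigma(v)$ is shrunk to a subset attaining the maximum.

Let $H^*$ be the disjoint union of $q$ copies of $H$, on the vertex set $V(H)\times[q]$, with cells $\{v\}\times[q]$.
Its independent sets correspond to the feasible labelings.
Replacing each bag $B$ by $B\times[q]$ gives a decomposition of width at most $qk$, since the members of a $(B\times[q])$-matching that lie in one copy form a $B$-matching of $H$.

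Number the vertices of $H^*$ from $0$ to $qn-1$, where $n=|V(H)|$.
Give a set $J$, with associated labeling $\sigma$, the weight
\[
w(J)=2^{qn}\sum_{v}\bigl(\omega'(v,\sigma(v))-\omega'(v,\emptyset)\bigr)+\sum_{x\in J}2^x .
\]
This makes $H^*$ a weighted clutter whose heaviest independent set is an optimal labeling for $\omega'$.
That set is maximal and $3$-optimal, so it is the heaviest member of the list returned by Theorem~\ref{thm:list}.
\end{proof}

\section{Hardness of computing the decomposition}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}.
A \emph{binary constraint system} consists of variables, a finite set of labels, and constraints.
Each constraint involves two distinct variables and has a nonempty set of allowed pairs of labels.
We use the following standard consequence of the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}.

\begin{theorem}[\cite{ALMSS,Raz}]\label{thm:lc}
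There is $\gamma>0$ such that, given a $3$-CNF formula $\varphi$ with $N\ge2$ clauses and an integer $p\ge1$, one can construct in time $N^{\OO(p)}$ a binary constraint system with the following properties.
If $\varphi$ is satisfiable, some labeling satisfies all constraints.
Otherwise, every labeling satisfies at most a $2^{-\gamma p}$ fraction of them.
\end{theorem}

\begin{lemma}\label{lem:classes}
Given $\varphi$ and $K\ge2$, one can construct in time $N^{\OO(K\log K)}$ a graph $G$ without isolated vertices and a family of $(K+1)$-element subsets of $V(G)$, called \emph{classes}, such that the following hold.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then $G$ has a tree decomposition in which each bag contains at most one vertex of each class.
\item[(ii)] Otherwise, every tree decomposition of $G$ has a bag that contains a whole class.
\end{enumerate}
\end{lemma}

\begin{proof}
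Apply Theorem~\ref{thm:lc} with $p=\OO(\log K)$ such that $2^{-\gamma p}<1/K^2$.
The graph $G$ has \emph{terminals} $z_0,\dots,z_K$.
For all $i<j$ and each constraint $c$, it has a path $P_{ij}^c$ from $z_i$ to $z_j$ with one new internal vertex for each allowed pair of $c$, in any order.
Such an internal vertex \emph{assigns} labels to the two variables of $c$.

The terminals form a class.
In addition, for all $i<j$ and each variable $u$, any $K+1$ internal vertices that lie on distinct paths from $z_i$ to $z_j$ and assign pairwise distinct labels to $u$ form a class.
There are at most $|V(G)|^{K+1}$ classes, which gives the time bound.

(i) Fix a labeling that satisfies all constraints.
Let $Z$ contain, from each path, the internal vertex that agrees with this labeling.
Then $Z$ has at most one vertex of each class.
Take $Z$ as a central bag, with neighboring bags $Z+z_i$ for $0\le i\le K$.
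Each path is divided by its vertex in $Z$ into two subpaths.
For such a subpath $v_0v_1\cdots v_a$ with $v_0\in Z$ and $v_a=z_i$, attach to the bag $Z+z_i$ the chain of bags $\{z_i,v_b,v_{b+1}\}$, $b=0,\dots,a-1$.
This is a tree decomposition of $G$.
No bag contains two terminals, and two internal vertices of one path never share a class. So (i) holds.

(ii) Consider any tree decomposition of $G$.
If every two terminals share a bag, then by the Helly property of subtrees one bag contains them all.
Otherwise, the subtrees of some $z_i$ and $z_j$ are disjoint, and some edge $tt'$ of the tree separates them.
Then $B_t\cap B_{t'}$ contains neither $z_i$ nor $z_j$ and meets every path between them.
Choose an internal vertex of $P_{ij}^c$ in $B_t$ for every constraint $c$.

Suppose that the chosen vertices assign at most $K$ distinct labels to each variable.
Giving each variable one of its assigned labels, uniformly and independently, satisfies each constraint with probability at least $1/K^2$.
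This is impossible when $\varphi$ is unsatisfiable.
So some variable is assigned $K+1$ distinct labels, and the vertices that assign them form a class inside $B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $G$ and the classes from Lemma~\ref{lem:classes}.
Introduce a \emph{selector} for each edge of $G$ and for each class, and let $h$ be $|V(G)|$ plus the number of selectors.
Replace each $v\in V(G)$ by a set $Q_v$ of $h$ new vertices.
To each selector $s$ we associate a graph $G_s$.
If $s$ belongs to an edge $uv$, then $G_s$ is the complete graph on $Q_u\cup Q_v$.
If $s$ belongs to a class $U$, then $G_s$ is the disjoint union of the complete graphs on the sets $Q_v$, $v\in U$.

The vertices of $H$ are the selectors and the elements of the sets $Q_v$. Its edges are
\begin{itemize}
\item all pairs $\{s,s'\}$ of distinct selectors, and
\item all triples $\{s,x,y\}$, where $s$ is a selector and $xy$ is an edge of $G_s$.
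\end{itemize}
Thus $H$ is a clutter of rank three with $n\le h^2$ vertices.

Suppose that $\varphi$ is satisfiable.
In the decomposition of Lemma~\ref{lem:classes}(i), replace each $v$ by $Q_v$ and add all selectors to every bag.
This gives a tree decomposition of $H$.
Suppose that some bag $B$ has a $B$-matching $(e_1,L_1),(e_2,L_2)$.
Then no edge of size two can have one vertex in $e_1$ and the other in $e_2$.
Indeed, such an edge would equal $L_1$ or $L_2$, whereas $L_1$ misses $e_2$ and $L_2$ misses $e_1$.
As every edge contains a selector, $e_1$ and $e_2$ contain the same selector $s$ and no other.
So $e_i=L_i+s$, where $L_1$ and $L_2$ are disjoint edges of $G_s$.
An edge of $G_s$ between $L_1$ and $L_2$ would give an edge of $H$ inside $e_1\cup e_2$ that contains neither pair.
Hence $s$ belongs to a class $U$, and $L_1\subseteq Q_u$ and $L_2\subseteq Q_v$ for distinct $u,v\in U$.
Both $u$ and $v$ then lie in one bag of the decomposition of $G$, a contradiction.
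Therefore $\mtw(H)\le1$.

Suppose that $\varphi$ is unsatisfiable, and let $(T,(B_t))$ be any tree decomposition of $H$.
For each edge $uv$ of $G$, any two vertices of $Q_u\cup Q_v$ lie in a common edge of $H$, so some bag contains $Q_u\cup Q_v$.
As intersections of subtrees are connected, the sets $\{v:Q_v\subseteq B_t\}$ form a tree decomposition of $G$.
By Lemma~\ref{lem:classes}(ii), there are a class $U$ and a node $t$ with $Q_v\subseteq B_t$ for all $v\in U$.
Let $s$ be the selector of $U$.
Choosing a pair $L_v\subseteq Q_v$ for each $v\in U$ gives a $B_t$-matching $(L_v+s,L_v)_{v\in U}$ of size $K+1$.
Moreover, $s$ together with one vertex from each $Q_v$, $v\in U$, is independent, and a maximal independent set extending it contains no other vertex of these sets $Q_v$.
This gives $h^{K+1}>n^{K/2}$ distinct traces on $B_t$.

For constant $K$ the reduction takes polynomial time, which proves the first statement.
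For the second, take $K=\lceil N^{1/4}\rceil$.
The reduction then takes time $2^{\OO(N^{1/4}\log^2N)}$, and so $\log n/(\log\log n)^2=\OO(K)$.
A formula with $\nu$ variables has $N=\OO(\nu^3)$ distinct clauses.
Hence, for sufficiently small $c$, a polynomial-time algorithm for the stated gap would solve $3$-SAT in time $2^{o(\nu)}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

On hypergraphs of bounded rank, bounded minor-matching hypertree width is enough for polynomial-time algorithms, although from rank three on no decomposition of bounded width can be found in polynomial time unless $\PP=\NP$.

Theorem~\ref{thm:alg} has two limitations.
It treats the bound on the width as a promise: on other inputs, the algorithm need not return an optimal solution or detect that the promise fails.
Also, the recursion on the rank makes the degree of the polynomial grow very quickly with $r$.
Is there an algorithm that, on every input, either returns an optimal solution or correctly reports that $\mtw(H)>k$?

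We use the bound on the rank in Theorem~\ref{thm:traces}, in Lemmas~\ref{lem:pins} and~\ref{lem:prefix}, and in the induction.
We do not resolve Yolov's question of whether this bound is necessary for polynomial-time solvability.

\end{document}
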